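# Largest Hypercuts over $\mathbb F_2$: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** A cut in an $n$-vertex graph has at most $\lfloor n^2/4\rfloor$ edges. Linial, Newman, Peled and Rabinovich found the two-dimensional counterpart of this fact over $\mathbb F_2$. For large $n$, a largest hypercut misses exactly $\frac34n^2-\frac72n+4$ faces if $n$ is even, and $\frac34n^2-4n+\frac{25}4$ faces if $n$ is odd. We give a short, self-contained proof that works for every $n\ge100$ and determines all the extremal hypercuts. The complement of the hypercut is generated by a graph with as few edges as possible, and the exact bound follows by counting the leaves of this graph.

## 1 Introduction

Spanning trees and cuts are the bases and cocircuits of the matroid defined by the incidence matrix of a graph. Replacing that matrix by a higher boundary operator leads to hypertrees and hypercuts. This note concerns the maximum size of a two-dimensional hypercut, which was determined in [5]. We first fix the terminology.

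**Coboundaries, Hypertrees and Hypercuts:**

We work over $\mathbb F_2$, on a set $V$ of $n$ vertices. A *face* is a $3$-element subset of $V$, and $\bar C$ denotes the complement of a set $C$ of faces. Graphs on $V$ are identified with their edge sets, and addition means symmetric difference. For a graph $G$, let $\delta G$ be the set of faces that contain an odd number of edges of $G$. We call $\delta G$ the *coboundary generated by* $G$. The map $\delta$ is linear.

A *hypertree* is a set of faces that indexes a column basis of the incidence matrix of pairs versus faces. It has $\binom{n-1}2$ faces. A *hypercut* is a set of faces that meets all hypertrees and is minimal with this property.

A set of columns fails to span the column space exactly when some nonzero vector of the row space vanishes on it. Thus a set of faces meets all hypertrees exactly when it contains a nonempty coboundary. Hence *the hypercuts are the inclusion-minimal nonempty coboundaries* (see also [8]), and this is the description used below.

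**Results:**

We reprove Theorem 4.1 of Linial, Newman, Peled and Rabinovich [5], which gives the maximum size of a hypercut for all sufficiently large $n$. The argument applies to every $n\ge100$. It also shows that, up to isomorphism, there is one extremal hypercut for odd $n$ and there are two for even $n$.

The theorem can also be phrased in terms of shadows. Delete one face from a hypertree. The *shadow* of the remaining set consists of the other faces whose columns it spans. The complements of hypercuts are precisely the unions of such sets with their shadows. So for $n\ge100$ the smallest shadow has $(\lfloor n/2\rfloor-2)^2$ faces.

The only earlier proof we know is that of [5]; our numbering and comparisons refer to its arXiv version. It represents the complement of a hypercut $C$ by a vertex link. Inequalities on the degree sequence lead to an optimization problem in three variables, whose two optima give the asymptotic bound. Each optimum is then analysed by local modifications of the graph to reach the exact bound.

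Here we represent $\bar C$ by a generator with the fewest edges, which need not be a link. All its degrees are below $n/2$, so every vertex makes a *nonnegative* contribution to the formula for $|\bar C|$. The contributions can therefore be bounded one at a time, and this gives the exact answer directly. The asymptotic stage, the optimization problem and the local modifications are not needed.

Several ingredients come from earlier work, although we prove everything we use.

- The counting formula and the extremal graphs are from [5]. So are the ideas of excluding vertices with equal neighbourhoods and of sorting vertices by their neighbours of high degree.
- Adding a star to a graph is the switching operation of van Lint and Seidel [9]. It is used in [5] to reduce one case to another.
- Sparsest generators are a standard tool in the study of coboundary expansion [2, 4, 6, 7]. For the two bounds in Observation 2.2, see [3] and [7].
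- The colouring argument in Lemma 3.2 is the link criterion of Newman and Rabinovich [8].
- Claim 3.3 is a coboundary version of the classical relation between modules and edge classes, due to Gallai [1].

Section 2 collects three elementary facts, Section 3 proves the theorem, and Section 4 lists two questions.

## 2 Some Facts about Coboundaries

The complete graph generates the set of all faces, so the complement of a coboundary is a coboundary. The *star* at $x$ consists of all $n-1$ pairs containing $x$. A face contains zero or two of these pairs, so adding a star to $G$ does not change $\delta G$.

The *link* of a set $B$ of faces at a vertex $v$ is the graph $\operatorname{link}_v(B)=\{xy: vxy\in B\}$. We write $N(x)$ and $d_x$ for the neighbourhood and degree of $x$ in the graph at hand, and put
$$D=\Big\lfloor\frac{n-1}2\Big\rfloor,\qquad w(d)=d(n-2d).$$

**Observation 2.1.** *Every link of a coboundary $B=\delta G$ differs from $G$ by a sum of stars, and hence generates $B$.*

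*Proof.* Add to $G$ the stars at all the neighbours of $v$. Then $v$ becomes isolated. A pair $xy$ avoiding $v$ is an edge of the new graph exactly when an odd number of $xy,vx,vy$ lie in $G$. So the new graph is $\operatorname{link}_v(B)$. $\square$

**Observation 2.2.** *If $G$ has the fewest edges among the generators of $B$, then all its degrees are at most $D$, and $|G|\le 3|B|/n$.*

*Proof.* Adding the star at $x$ changes the number of edges by $n-1-2d_x$, which must be nonnegative. The $n$ links of $B$ all generate $B$, and together they have $3|B|$ edges. $\square$

**Observation 2.3.** *If $G$ has $t$ triangles, then*
$$2|\delta G|=\sum_{x\in V}w(d_x)+8t .$$

*Proof.* For $e\in\{0,1,2,3\}$, the number $e-2\binom e2+4\binom e3$ equals $1$ if $e$ is odd and $0$ otherwise. Let $e$ be the number of edges of $G$ in a face, and sum over all faces. This gives
$$|\delta G|=(n-2)|G|-\sum_x d_x(d_x-1)+4t.$$
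Now substitute $|G|=\frac12\sum_x d_x$. $\square$

## 3 Largest Hypercuts over $\mathbb F_2$

By a *spider* we mean a graph on $V$ of the following form. One vertex $v$ is isolated. The other vertices form a tree made of $D$ paths, the *legs*, which start at a common centre $u$ and are otherwise disjoint. At most one leg has length $1$.

The lengths of the legs add up to $n-2$, which is $2D-1$ for odd $n$ and $2D$ for even $n$. So the lengths are
$$(1,2,\dots,2)\ \text{ for odd } n,\qquad (2,\dots,2)\ \text{ or }\ (1,3,2,\dots,2)\ \text{ for even } n .$$

Define
$$f(n)=(n-2)(n-4)-D(D-3)=\begin{cases}\frac34n^2-\frac72n+4,& n\text{ even},\\[2pt] \frac34n^2-4n+\frac{25}4,& n\text{ odd}.\end{cases}$$
Since $w(1)=n-2$ and $w(2)=2n-8$, this can be written as
$$2f(n)=w(D)+D\,w(1)+(n-2-D)\,w(2). \tag{1}$$

**Theorem 3.1.** *For $n\ge100$, the maximum size of a two-dimensional hypercut over $\mathbb F_2$ on $n$ vertices is $\binom n3-f(n)$. The hypercuts of this size are exactly the complements of the coboundaries generated by spiders.*

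Throughout the section $n\ge100$. We begin with the construction.

**Lemma 3.2.** *If $H$ is a spider, then $C=\overline{\delta H}$ is a hypercut and $|\bar C|=f(n)$.*

*Proof.* Apart from its isolated vertex, $H$ has one vertex of degree $D$, exactly $D$ leaves, and $n-2-D$ vertices of degree $2$. It has no triangles. So $|\bar C|=f(n)$ by Observation 2.3 and (1).

Let $T$ be the tree $H-v$. The link of $C$ at $v$ consists of the non-edges of $T$, and in particular $C\ne\emptyset$. Let $B\subseteq C$ be a coboundary and put $L=\operatorname{link}_v(B)$. Then $B=\delta L$, and $L$ consists of non-edges of $T$. Give each non-edge one of two colours, according to whether it lies in $L$. It suffices to show that only one colour occurs, since then $B=\emptyset$ or $B=C$. We use the following rule.

$(*)$ *If $xy,xz$ are non-edges of $T$ and $yz$ is an edge of $T$, then $xy$ and $xz$ have the same colour.*

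Indeed, $xyz\notin C$, so $xyz\notin\delta L$, while $yz\notin L$.

Call a vertex of $T$ *outer* if its distance from $u$ is at least $2$. The legs have length at most $3$, so deleting an outer vertex $x$ together with its neighbours leaves $T$ connected. By $(*)$, all the non-edges at $x$ have the same colour. Outer vertices on different legs are nonadjacent, and at least two legs contain outer vertices. Hence all the non-edges with an outer endpoint have one common colour.

Any other non-edge $xy$ joins two neighbours of $u$. At most one leg has length $1$, so we may assume that $y$ has an outer neighbour $z$. By $(*)$, $xy$ has the colour of $xz$. $\square$

We turn to the upper bound. Fix a hypercut $C$ with $|\bar C|\le f(n)$, so that $|\bar C|<\frac34n^2$. Let $G$ be a generator of $\bar C$ with the fewest edges. We will show that $G$ is a spider. By Observations 2.2 and 2.3,
$$d_x\le D\ \text{ for all }x,\qquad \sum_x d_x<\frac92n,\qquad 2|\bar C|\ge\sum_x w(d_x). \tag{2}$$
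Every term of the last sum is nonnegative.

A set $A\subseteq V$ is a *module* of $G$ if each vertex outside $A$ is adjacent to all of $A$ or to none of it.

**Claim 3.3.** *Every module of $G$ with at most $n/2$ vertices is a clique. In particular:*

*(a) distinct vertices have distinct neighbourhoods;*

*(b) at most one component of $G$ has fewer than three vertices.*

*Proof.* Let $A$ be such a module, and let $F$ be the set of nonadjacent pairs in $A$. Recall that $C$ consists of the faces with an even number of edges of $G$. We check that $\delta F\subseteq C$. A face of $\delta F$ has at least two vertices in $A$. If it lies inside $A$, it has an odd number of non-edges, and so an even number of edges. If it has exactly two vertices in $A$, these are nonadjacent, and the third vertex is joined to both or to neither. In both cases the face is in $C$.

Suppose that $F\neq\emptyset$. A pair of $F$ and a vertex outside $A$ form a face of $\delta F$, so $\delta F=C$ by the minimality of $C$. Then every face inside $V\setminus A$ belongs to $\bar C$. This gives $|\bar C|\ge n(n-2)(n-4)/48>\frac34n^2$, a contradiction.

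Two vertices with the same neighbourhood form a module that is not a clique, and so does the union of two components. This proves (a) and (b). $\square$

Call a vertex *heavy* if its degree exceeds $\frac n2-3$, and *light* otherwise. The function $w$ is concave and $w(3)=w(\frac n2-3)=3(n-6)$. Also, $w(d)\ge d(n-6)$ for $0\le d\le3$. Therefore
$$w(d_x)\ge(n-6)\min(d_x,3)\qquad\text{for every light vertex }x. \tag{3}$$

**Claim 3.4.** *At most one vertex is heavy.*

*Proof.* Suppose that $u$ and $u'$ are distinct heavy vertices, and put $c_x=|N(x)\cap\{u,u'\}|$. We always have $\min(d_x,3)\ge c_x$, and the inequality is strict unless $N(x)\subseteq\{u,u'\}$. By Claim 3.3(a), at most four vertices have such a neighbourhood. Hence
$$\sum_x\min(d_x,3)\ \ge\ n-4+\sum_x c_x\ =\ n-4+d_u+d_{u'}\ >\ 2n-10 .$$
Since $10(\frac n2-3)>\frac92n$, it follows from (2) that there are at most nine heavy vertices. They contribute at most $27$ to the sum on the left. Now (2) and (3) give
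$$2|\bar C|\ \ge\ (n-6)(2n-37)\ \ge\ 0.94n\cdot1.63n\ >\ \tfrac32n^2,$$
a contradiction. $\square$

*Proof of Theorem 3.1.* By Lemma 3.2, it remains to show that $G$ is a spider.

Let $u$ be a vertex of maximum degree. Then $2\le d_u\le D$, by Claim 3.3(b) and (2). Since $w(D)<n<w(2)$, concavity gives $w(d_u)\ge w(D)$, with equality only if $d_u=D$. All other vertices are light, by Claim 3.4. Since $3(n-6)>w(2)$, inequality (3) shows that every $x\ne u$ of degree at least $2$ has $w(d_x)\ge w(2)$, with equality only if $d_x=2$.

Let $G$ have $i$ isolated vertices and $\ell$ leaves. By (2),
$$2|\bar C|\ \ge\ w(D)+\ell\,w(1)+(n-1-i-\ell)\,w(2).$$
Subtracting (1), we obtain
$$0\ \ge\ 2|\bar C|-2f(n)\ \ge\ (1-i)(2n-8)+(D-\ell)(n-6). \tag{4}$$

We now count the leaves. In a component with at least three vertices, the neighbour of a leaf is not a leaf, and distinct leaves have distinct neighbours by Claim 3.3(a). So at most half of the vertices of such a component are leaves. By Claim 3.3(b) there is at most one smaller component, and in particular $i\le1$.

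If $i=0$, then, allowing for one isolated edge, $\ell\le2+\lfloor\frac{n-2}2\rfloor\le D+2$. The right side of (4) is then at least $(2n-8)-2(n-6)=4$, which is impossible.

So $G$ has exactly one isolated vertex $v$ and no isolated edge, and $\ell\le\lfloor\frac{n-1}2\rfloor=D$. Thus equality holds throughout (4). Consequently $\ell=D$, $d_u=D$, and the remaining $n-2-D$ vertices have degree $2$. In particular, $G$ has $n-2$ edges.

The component of $u$ has at least $D+1\ge n/2$ vertices. The vertices outside it form a module, which is a clique by Claim 3.3. This clique contains the isolated vertex $v$, so it equals $\{v\}$. Hence $G-v$ is connected, and with $n-1$ vertices and $n-2$ edges it is a tree. Only $u$ has degree above $2$, so this tree consists of $D$ legs starting at $u$. By Claim 3.3(a), at most one leg has length $1$. So $G$ is a spider. $\square$

**Remark 3.5.** For even $n$ the two spiders give non-isomorphic hypercuts, because a spider $H$ is then the only generator of $\delta H$ with $n-2$ edges. Indeed, by Observation 2.1 any other generator is $H+K$, where $K$ is a nonzero sum of stars, that is, a complete bipartite graph on $V$. If $|H+K|=|H|$, then $|K|=2|H\cap K|\le2(n-2)$, so one side of $K$ has at most two vertices. One vertex is impossible, since $n-1$ is odd. Two vertices would force $H\subseteq K$, but $H$ contains three disjoint edges.

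For even $n$, [5] reports four optimal link graphs. That list counts links, and one hypercut may have several non-isomorphic links. The classification above does not rely on it.

## 4 Open Problems

- From which $n$ on does Theorem 3.1 hold? The value $100$ was chosen to keep the estimates short, but some restriction is necessary. For $n=8$, let $H$ consist of an isolated vertex and a $4$-cycle with a leaf attached to each of three of its vertices. The colouring argument of Lemma 3.2, with the three leaves as the outer vertices, shows that $\overline{\delta H}$ is a hypercut. However, $|\delta H|=22<24=f(8)$.

- In every even dimension there are $\mathbb F_2$-hypercuts of density $1-o(1)$ [5]. Can sparsest generators be used to find how many faces a hypercut must miss in even dimensions $d\ge4$?
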